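# Magnetic Breakdown in Normal-metal–Superconductor Double Layers at Arbitrary Impurity Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear magnetic response of a normal layer on a superconductor is derived from the Eilenberger and Maxwell equations for arbitrary mean free path $l$, thickness and temperature $T>0$, in the limit of a small London length. The equilibrium field profile belongs to one of two explicit families, which reduces the magnetization curve to a zero-field problem. There is exactly one breakdown field, and the transition there is always of first order. In weakly disordered layers it is preceded by a state in which only the outer part of the layer is overscreened. A Lax form of the zero-field equations gives the pair amplitude deep inside the normal metal exactly. For thick layers this yields a closed formula for the breakdown field, which is asymptotically exact for $l\le v_F/4\pi T$ and correct within a factor $2/\sqrt3$ for every $l$.

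## I. Introduction

A normal metal (N) that covers a superconductor (S) acquires pair correlations and can expel a magnetic field. Experiments on coated wires [1–3] show that this screening collapses abruptly at a breakdown field $H_b$. The Orsay group [4] explained the collapse for dirty metals within Ginzburg–Landau theory. Zaikin [5] solved the Eilenberger equations [6] for a clean layer and found overscreening: the field changes sign inside the layer, and only $3/4$ of the flux is expelled. Belzig, Bruder and Schön [7] computed the nonlinear response in the clean and dirty limits. They found hysteresis in both, but had no free energy with which to locate the transition. Fauchère and Blatter [8] located it in the clean limit, and Galaktionov and Zaikin [9] added an interface barrier.

Between the two limits, Belzig, Bruder and Fauchère [10] obtained the linear response. Müller-Allinger, Mota and Belzig [11] used it to show that their samples have mean free paths of 0.1 to 1 times the layer thickness. They noted that there was no theory of the breakdown field or of the magnetization curve in this range, and we know of none since.

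Here we determine both for any mean free path. Like the analytic results of Refs. [4,8,9], ours concern strong screening, that is, a small London length. We make no expansion in the scattering rate or its inverse, and we keep the full nonlinearity at the interface.

Section II sets up the equations and their free energy. Section III finds the equilibrium field profiles and solves the zero-field problem for a half-space. Section IV gives the susceptibility and the breakdown field. The main results are Eqs. (12), (22), (26) and (32). We set $\hbar=k_B=c=1$.

## II. The model: arbitrary impurity concentration

We use the geometry of Ref. [7]. A superconductor with constant pair potential $\Delta$ fills $x<0$ and is free of field. The normal metal fills $0<x<d$. The interface is ideal, the outer surface is specular, and the vector potential is $(0,A(x),0)$ with $A(0)=0$. The normal metal contains isotropic Born scatterers with $l=v_F\tau$. The superconductor is taken to be clean.

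Let $N(0)$ be the density of states per spin, $\lambda_N^{-2}=8\pi e^2N(0)v_F^2/3$, $\xi_T=v_F/2\pi T$ and $\Phi_0=\pi/e$. We measure lengths in units of $l$, and energies per area in units of $2\pi TN(0)v_F=H_0^2l/8\pi$. The field unit and the screening parameter are

$$H_0=\frac{\sqrt3\,\Phi_0}{\pi\lambda_N\sqrt{l\xi_T}},\qquad K=2eH_0l^2=\frac{2\sqrt3\,l^{3/2}}{\lambda_N\xi_T^{1/2}}.\tag{1}$$

The applied field is $H=H_0h$ with $h>0$. We write $A=H_0l\,\phi'(x)$, so that $B=H_0\phi''$ and $\phi(0)=\phi'(0)=0$. For each Matsubara frequency $\omega>0$ we put

$$\varepsilon=2\omega\tau,\qquad \tan\theta=\Delta/\omega,\qquad \gamma=\tan(\theta/2).$$

We unfold the reflected trajectories onto $0<x<2d$, with $\phi'(2d-x)=\phi'(x)$. Reversing the velocity turns the Green's function $\hat g$ into $\hat g^\dagger$, so we keep only $v_x>0$. Directions are labelled by $\mu=v_x/v_F$ and $t=v_y/v_x$, and $\langle\cdots\rangle$ is the average over this hemisphere. In the Riccati form [12],

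$$\hat g=\frac1{1+ab}\begin{pmatrix}1-ab&2b\\2a&ab-1\end{pmatrix},\qquad \hat s=\begin{pmatrix}G&F^*\\F&-G\end{pmatrix},\tag{2}$$

where $\hat s/2\tau$ is the impurity self-energy. We write $s=(G,F)$, $|s|^2=G^2+|F|^2$, $w=\varepsilon+G$ and $g=\hat g_{11}$. The Eilenberger equations are

$$\begin{aligned}2\mu a'&=F-F^*a^2-2(w+i\mu tK\phi')a,& a(0)&=\gamma,\\ -2\mu b'&=F^*-Fb^2-2(w+i\mu tK\phi')b,& b(2d)&=\gamma.\end{aligned}\tag{3}$$

Self-consistency means $s=\mathcal Ts$, where $\mathcal Ts=(\tilde G,\tilde F)$ is the Hermitian part of $\langle\hat g\rangle$:

$$\tilde G=\Big\langle\frac{1-|ab|^2}{|1+ab|^2}\Big\rangle,\qquad \tilde F=\Big\langle\frac{a(1+|b|^2)+b^*(1+|a|^2)}{|1+ab|^2}\Big\rangle.\tag{4}$$

We need two properties of $\mathcal T$, both uniform in the field. The first is that it preserves the convex set

$$\mathcal C=\{s:\ |F|\le G\tan\theta,\ \ 0\le G\le1/\cos\theta\}.\tag{5}$$

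For $s\in\mathcal C$ and $|a|=\gamma$, Eq. (3) gives $2\mu|a|'\le|F|(1-\gamma^2)-2w\gamma<0$. Hence $|a|\le\gamma$, and likewise $|b|\le\gamma$. The ratio of the second integrand in (4) to the first then has modulus at most $(|a|+|b|)/(1-|ab|)\le\tan\theta$. The first is at most $(1+\gamma^2)/(1-\gamma^2)=1/\cos\theta$.

The second property is a contraction estimate, of the kind known for matrix Dyson equations [13]:

$$|\mathcal Ts_1-\mathcal Ts_2|\le D(s_1,s_2)\sqrt{\tilde G_1\tilde G_2},\qquad D(s_1,s_2)=\sup_x\frac{|s_1-s_2|}{\sqrt{w_1w_2}}.\tag{6}$$

To prove it, put $\hat M=\varepsilon\hat\tau_3+\hat s$ in N and $\hat M=\varepsilon(\hat\tau_3+\hat\tau_1\tan\theta)$ in S. Let $\mathcal R$ be the inverse of $\hat\tau_3(\hat M+i\mu tK\phi'\hat\tau_3-2\mu\partial_x)$ on the whole line. Then $\hat g=4\mu\mathcal R(x,x)\hat\tau_3$, with the two one-sided limits averaged. The Hermitian part of the operator is $w\ge\varepsilon$, so $\mathcal R+\mathcal R^\dagger=2\mathcal Rw\mathcal R^\dagger=2\mathcal R^\dagger w\mathcal R$. In the Hilbert–Schmidt norm this gives

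$$\int w(x')\|\mathcal R(x,x')\|^2dx'=\int w(x')\|\mathcal R(x',x)\|^2dx'=\frac{\operatorname{Re}g(x)}{2\mu}.$$

Apply the Cauchy–Schwarz inequality to $\mathcal R_1-\mathcal R_2=-\mathcal R_1\hat\tau_3(\hat s_1-\hat s_2)\mathcal R_2$. It bounds the trace norm of $\hat g_1-\hat g_2$ by $2D(\operatorname{Re}g_1\operatorname{Re}g_2)^{1/2}$. Taking the Hermitian part and averaging over directions gives (6), since $\hat s$ has trace norm $2|s|$.

On $\mathcal C$, Eq. (6) implies

$$D(\mathcal Ts_1,\mathcal Ts_2)\le qD(s_1,s_2),\qquad q=(1+\varepsilon\cos\theta)^{-1}<1.\tag{7}$$

Thus for every $\phi$ there is exactly one self-consistent $s\in\mathcal C$, and iteration converges to it. The problem is invariant under complex conjugation with $t\to-t$, and under $x\to2d-x$ with $F\to F^*$. By uniqueness, $s$ is real and symmetric about $x=d$.

We now construct a free energy of the Luttinger–Ward type (compare Ref. [14]). Write $a=\psi_2/\psi_1$, where

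$$2\mu\psi_1'=F^*\psi_2,\qquad 2\mu\psi_2'=F\psi_1-2(w+i\mu tK\phi')\psi_2,\qquad\psi(0)=(1,\gamma),\tag{8}$$

and define

$$\mathcal F_\omega=\frac14\int_0^{2d}\big[(G-1)^2+|F|^2\big]dx-\langle\mu\ln|Z|\rangle,\qquad Z=\psi_1(2d)+\gamma\psi_2(2d).\tag{9}$$

For real symmetric $s$, the transfer matrix of the second half is the transpose of that of the first, so $Z=\psi_1(d)^2+\psi_2(d)^2$. Also

$$\ln Z=\ln[1+\gamma a(2d)]+\frac1{2\mu}\int_0^{2d}F^*a\,dx.$$

Hence $\mu\ln|Z|$ is bounded on $\mathcal C$ uniformly in $\phi$, $\mu$ and $t$, and the bound is $O(\omega^{-2})$. The same holds for $\min\mathcal F_\omega$, as the trial value $s=(1,0)$ shows. Limits may therefore be taken term by term in the Matsubara sum.

First-order perturbation of (8) gives $\delta\mathcal F_\omega=\frac12\int(s-\mathcal Ts)\cdot\delta s\,dx$. A minimum on $\mathcal C$ exists, because $\mathcal C$ is weakly compact and $Z$ is weakly continuous. Varying from it toward $\mathcal Ts\in\mathcal C$ shows that it is the self-consistent solution. The Gibbs energy is

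$$\mathcal G[\phi]=\sum_{\omega>0}\min_{s\in\mathcal C}\mathcal F_\omega+\int_0^d(\phi''-h)^2dx.\tag{10}$$

By stationarity in $s$, the derivative of the first term with respect to $A$ is $-j$, where $j=-4\pi eN(0)T\sum_{\omega>0}\langle v_y\operatorname{Im}g\rangle$ is the quasiclassical current. The stationary points of (10) thus solve the Eilenberger and Maxwell equations, and equilibrium is its minimum.

## III. Meissner effect

### A. Strong-screening limit

We let $K\to\infty$ at fixed $d/l$, $l/\xi_T$, $\Delta/T$ and $h$. The result is expressed through the zero-field energies

$$\Omega_r(L)=\sum_{\omega>0}\min\Big\{\frac12\int_0^d\big[(G-1)^2+F^2\big]dx-\big\langle\mu\ln(\Psi_1^2+r\Psi_2^2)\big\rangle\Big\}.\tag{11}$$

Here $\Psi$ is $\psi(d)$ for $\phi=0$, and the minimum is over $s\in\mathcal C$ with $F\ge0$ and $F=0$ for $x>L$. The minimizer solves the zero-field equations with $b(d)=ra(d)$ and with $F$ set to zero beyond $L$. For $r=0,1$ it is unique, by the argument leading to (7). For $r=0$, pairs that pass $x=L$ are lost. For $r=1$, they return if they are not scattered on the way.

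We shall prove that

$$\boxed{\ \lim_{K\to\infty}\min_\phi\mathcal G=\min_{r=0,1}\ \min_{0\le L\le d}\big[\Omega_r(L)+h^2d\,\rho_r(L)\big],\qquad\rho_0=\frac Ld,\quad\rho_1=\frac{3d+L}{4d}.\ }\tag{12}$$

Moreover, along subsequences, the equilibrium field converges in mean square to the profile of a minimizing pair $(r,L)$:

$$B=0\quad(x<L),\qquad B=H\Big[1-\frac{3r}2\,\frac{d-x}{d-L}\Big]\quad(x>L).\tag{13}$$

The susceptibility of this profile is $-4\pi\chi=1-\phi'(d)/hd=\rho_r(L)$.

*Upper bound.* The magnetic energy of (13) is $h^2d\rho_r$. Use the minimizer of (11) as a trial self-energy. Since $\phi=0$ wherever $F\neq0$ in the layer,

$$Z=\Psi_1^2+e^{-2itK\phi(d)}\Psi_2^2.$$

For $r=1$ the profile has $\phi(d)=0$, and we obtain $\Omega_1(L)$ for every $K$. For $r=0$ and $L<d$ it has $\phi(d)>0$. We expand the logarithm in $\Psi_2^2/\Psi_1^2\le\gamma^2$. Every oscillating term averages to zero as $K\to\infty$, which leaves $\Omega_0(L)$. The pair $(0,d)$ is never optimal, because $\Omega_1(d)<\Omega_0(d)$.

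For the lower bound, take equilibrium states $\phi_K$ with self-energies $s_K$. Their magnetic energies are bounded. Along a subsequence, $\phi_K$ and $\phi_K'$ therefore converge uniformly, and $\phi_K''$ weakly. Call the limit $\phi$ and define

$$\delta=\phi(d),\qquad E=\{x\in[0,d]:\phi(x)\in2\delta\mathbb Z\},\qquad L=\max\{x\in E:\phi'(x)=0\}.$$

The last set is closed and contains $0$. Points of $E$ with $\phi'\ne0$ are isolated, so the part of $E$ beyond $L$ has measure zero.

*The pair self-energy vanishes outside $E$.* For real $u$, put $s^u=(G_K,F_Ke^{-iu\phi_K})$. The functions $ae^{-iu\phi_K}$ and $be^{iu\phi_K}$ solve (3) with self-energy $s^u$ and with $t$ replaced by $t+u/K$. The only mismatch is a factor $e^{2iu\phi_K(d)}$ in $b(2d)$.

If $\delta\ne0$, choose $u=\pi/\phi_K(d)$, so that this factor is 1. If $\delta=0$, choose any fixed $u$, so that it tends to 1. Its effect then vanishes uniformly by Cauchy's estimate, because the Riccati flow maps the unit disk holomorphically into itself.

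The shift of $t$ also has a uniformly vanishing effect on (4), since the integrands are bounded and $(\mu,t)$ has an integrable density. Hence $\mathcal Ts^u-s^u\to0$ uniformly. Equation (6) gives $D(s_K,s^u)\le qD(s_K,s^u)+o(1)$, and so

$$F_K(x)\big(1-e^{-iu\phi_K(x)}\big)\to0.\tag{14}$$

For either choice of $u$, it follows that $F_K\to0$ outside $E$.

We may therefore set $F_K=0$ outside $E\cap[0,L]$ and its mirror image. At fixed $\mu$ this changes $\psi$ by $o(1)$, uniformly in $t$. The factor $Z$ stays away from zero, because

$$\big(|\psi_1|^2-|\psi_2|^2\big)'=2w|\psi_2|^2/\mu\tag{15}$$

implies $|Z|\ge1-\gamma^2$. By dominated convergence, $\mathcal F_\omega$ changes by $o(1)$.

Now let $\Psi$ be the zero-field solution for $(G_K,|F_K|)$. Expand (8) in powers of $F$. Each term is a path alternating between the two components, and the field only attaches a phase to each interval spent in component 2. Thus $|\psi_i|\le\Psi_i$, at $x=d$ and likewise at all intermediate points. This is the usual diamagnetic inequality.

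*The case $\delta=0$.* Here $|Z|\le\Psi_1^2+\Psi_2^2$, so the electronic energy is at least $\Omega_1(L)$ in the limit. Since $\phi'(0)=\phi'(L)=0$,

$$\int_0^L(\phi''-h)^2dx=h^2L+\int_0^L\phi''^2dx.\tag{16}$$

Since $\phi(L)=\phi'(L)=\phi(d)=0$, we also have $\int_L^d(d-x)(h-\phi'')\,dx=h(d-L)^2/2$. By Cauchy–Schwarz, the outer region costs at least $\frac34h^2(d-L)$. Together with weak lower semicontinuity of the magnetic energy, this gives the $r=1$ term of (12).

*The case $\delta\ne0$.* The magnetic energy is at least $h^2L$ by (16). It remains to show that the electronic energy is at least $\Omega_0(L)$. The diamagnetic inequality is too weak for this, and reflection can still couple different levels of $\phi$ coherently.

Replace $t$ by $t+u/K$ and average over $0<u<2\pi/|\delta|$. In the added phase, replace $u\phi_K$ by $u\phi$. As above, both steps change $\langle\mu\ln|Z|\rangle$ by $o(1)$. Put $\zeta=e^{iu\delta}$. An interval of a path with both ends in $E$ carries an even power of $\zeta$, and an interval from $E$ to $d$ carries an odd power. So at $x=d$, for fixed $\mu$ and $t$,

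$$\psi_1^*\psi_2=\sum_{j\ \rm odd}c_j\zeta^j,\qquad\sum_j|c_j|\le\Psi_1\Psi_2.$$

Define $Y(\zeta)=\Psi_1^{-2}\sum_{j>0}(c_j+c_{-j}^*)\zeta^j$. It is analytic in the unit disk, with $Y(0)=0$ and $|Y|\le\Psi_2/\Psi_1<1$. On the unit circle, $\operatorname{Re}(\psi_1^*\psi_2)=\Psi_1^2\operatorname{Re}Y$. Equation (15) and the diamagnetic inequality give $0<|\psi_1|^2-|\psi_2|^2\le\Psi_1^2-\Psi_2^2$. Therefore

$$\begin{aligned}|Z|^2&=\big(|\psi_1|^2-|\psi_2|^2\big)^2+4\big[\operatorname{Re}(\psi_1^*\psi_2)\big]^2\\&\le\Psi_1^4\big[(1-|Y|^2)^2+4(\operatorname{Re}Y)^2\big]=\Psi_1^4\,|1+Y^2|^2.\end{aligned}\tag{17}$$

The harmonic function $\ln|1+Y^2|$ averages to zero on the circle. The average of $\ln|Z|$ is thus at most $\ln\Psi_1^2$, as required.

This proves (12). In both cases, equality in the magnetic bounds forces the profile (13). It also forces the magnetic energies to converge, which turns weak convergence of $B$ into convergence in mean square.

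### B. Pair amplitude in a thick layer

In zero field with $F\ge0$, the equations preserve order. The amplitudes $a,b\in[0,\gamma]$ increase with $F$ and with their boundary values, and decrease with $G$. In (4), $\tilde F$ increases and $\tilde G$ decreases with $a$ and $b$. Since iteration converges, larger boundary values give a larger $F$ and a smaller $G$.

It follows that the $r=0$ solutions converge monotonically to a half-space solution as $L\to\infty$. Comparison with its translates shows that $F$ decreases and $G$ increases with $x$. At infinity it tends to the only homogeneous solution, $\hat g=\hat\tau_3$. Linearizing there gives

$$F\simeq Ce^{-kx},\qquad a\simeq\frac F{2k(\nu-\mu)},\qquad b\simeq\frac F{2k(\nu+\mu)},\qquad k\coth k=1+\varepsilon,\quad\nu=\coth k.\tag{18}$$

The decay constant is known [15]. The amplitude $C$ depends on the nonlinear region near the interface, and we now find it exactly.

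Restore $-1<\mu<1$, with $\hat g(-\mu)=\hat g(\mu)^T$, so that $2\mu\hat g'=[\hat M,\hat g]$. Introduce

$$\hat{\mathcal L}(z,x)=\varepsilon\hat\tau_3+\frac12\int_{-1}^1\frac{\mu\,\hat g(\mu,x)}{\mu-z}\,d\mu.$$

Since $\hat{\mathcal L}-\hat M=\frac z2\int\hat g\,d\mu/(\mu-z)$, this matrix obeys

$$2z\,\partial_x\hat{\mathcal L}=[\hat M,\hat{\mathcal L}].\tag{19}$$

This is the Lax equation of a Gaudin magnet, familiar from BCS dynamics [16], with $x$ in the role of time. (A strictly one-dimensional wire, which has only two directions, was integrated in Ref. [17].) It shows that $\hat{\mathcal L}^2$ is independent of $x$. Its value at infinity is $\Lambda(z)^2$, where

$$\Lambda(z)=1+\varepsilon-z\operatorname{artanh}(1/z),\qquad\Lambda(\nu)=0,\qquad\mathcal N\equiv\nu\Lambda'(\nu)=\sinh^2k-\varepsilon.$$

Letting $z\to0$ along the imaginary axis gives $w^2+F^2=(1+\varepsilon)^2$ everywhere.

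For $\operatorname{Re}z>0$ define

$$X(z)=\exp\Big[\frac z\pi\int_0^\infty\frac{\ln[1+\varepsilon-u\arctan(1/u)]}{u^2+z^2}\,du\Big].\tag{20}$$

Then $|X|^2=\Lambda$ on the imaginary axis, and $\sqrt{1+\varepsilon}/X$ is Chandrasekhar's $H$ function for albedo $1/(1+\varepsilon)$ [18]. Let $\Lambda_1$ and $X_1$ be the same functions with $\varepsilon$ replaced by $\varepsilon\cos^2(\theta/2)$. We use the following consequence of the Poisson formula twice. A function that is positive on the positive axis and has a bounded analytic logarithm in $\operatorname{Re}z>0$ is determined by its modulus on the imaginary axis.

At $x=0$ use the basis $e_1=(\cos\frac\theta2,\sin\frac\theta2)$, $e_2=(-\sin\frac\theta2,\cos\frac\theta2)$. For $\mu>0$, the condition $a=\gamma$ makes $\hat g$ upper triangular in this basis. Its diagonal is $(1,-1)$ and its upper entry is $2\beta$, with $\beta=(b-\gamma)/(1+\gamma b)\le0$. Consequently

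$$\mathcal L_{11}=\Lambda-2\varepsilon\sin^2\tfrac\theta2,\qquad\mathcal L_{21}(z)=\mathcal L_{12}(-z)=-\varepsilon\sin\theta+\int_0^1\frac{\mu\beta\,d\mu}{\mu+z}.$$

On the imaginary axis, $\hat{\mathcal L}^2=\Lambda^2$ becomes $|\mathcal L_{21}|^2=4\varepsilon\sin^2(\theta/2)\Lambda_1$. In the right half-plane, $-\mathcal L_{21}$ is bounded and has real part at least $\varepsilon\sin\theta$. Hence

$$\mathcal L_{21}(z,0)=-2\sqrt\varepsilon\,\sin(\theta/2)\,X_1(z).\tag{21}$$

To connect the interface with infinity, let the row vector $\eta$ solve $-2z\eta'=\eta\hat M$ with $\eta\simeq e^{-(1+\varepsilon)x/2z}(1,0)$ at large $x$. Put $J(z)=\eta(z,0)\cdot e_1$.

We have $\hat M=(1+\varepsilon)(\hat\tau_3\cos\vartheta+\hat\tau_1\sin\vartheta)$, where $\vartheta$ decreases monotonically from $\vartheta(0)\le\theta$ to zero. In the eigenbasis of $\hat M$, expand $e^{(1+\varepsilon)x/2z}\eta$ in powers of $\vartheta'/2$. All propagators have modulus at most one for $\operatorname{Re}z\ge0$, and only even orders contribute to $J$. The total rotation angle, including the final rotation to $e_1$, is $\theta/2$. Thus $|J-1|\le\cosh(\theta/2)-1<1$, and $\ln J$ is bounded and analytic.

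For imaginary $z$, the vector $\eta$ has unit length and $\hat{\mathcal L}$ is Hermitian. By (19), $\eta$ is a left eigenvector of $\hat{\mathcal L}$ with eigenvalue $\Lambda$. Therefore $|J|^2=\frac12(1+\mathcal L_{11}/\Lambda)=\Lambda_1/\Lambda$, which gives $J=X_1/X$.

Finally take $z=\nu$, where $\hat{\mathcal L}$ vanishes at infinity. The only decaying solutions of (19) are $c\,(-\eta_2,\eta_1)^T(\eta_1,\eta_2)$. Inserting (18) into the definition of $\hat{\mathcal L}$ gives $c=-C\mathcal N/(1+\varepsilon)$. At $x=0$ the same solution has $\mathcal L_{21}=cJ(\nu)^2$ in the basis $e_1,e_2$. Comparison with (21) yields

$$\boxed{\ C=\frac{2(1+\varepsilon)\sqrt\varepsilon}{\mathcal N}\,\sin\frac\theta2\ \frac{X(\nu)^2}{X_1(\nu)}.\ }\tag{22}$$

As a check, let $\varepsilon\to0$. Then $\nu\simeq(3\varepsilon)^{-1/2}$, $\mathcal N\simeq2\varepsilon$, and $X(z)\simeq\sqrt\varepsilon+1/(\sqrt3z)$ for $z\sim\nu$. Equation (22) becomes $C=4\tan(\theta/4)$, the known tail of the nonlinear Usadel solution.

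## IV. Susceptibility

### A. Arbitrary thickness

Allowing $F$ on an additional interval $dL$ changes the bracket in (11) by $(F^2/2-F\tilde F)\,dL+o(dL)$. The minimizers depend continuously on $L$ by uniqueness. Using neighboring ones as trial functions for each other, we find

$$-\Omega_r'(L)=P_r(L)=\frac12\sum_{\omega>0}F(L^-)^2.\tag{23}$$

This is the pressure that the induced pairs exert on the field front.

The order property of Sec. III B gives two facts. First, $P_1\ge P_0>0$, since $b(L)\geq0$ for $r=1$ while $b(L)=0$ for $r=0$. Second, $P_0$ is strictly decreasing. Indeed, the solution for $L'>L$, restricted to the interval $(L'-L,L')$, has an incoming amplitude smaller than $\gamma$.

Put $p=h^2$. The two branches of (12) have energies $\Omega_r(d)+pd-\Gamma_r(p)$, where

$$\Gamma_0(p)=\max_L\int_L^d(p-P_0)\,dx,\qquad\Gamma_1(p)=\max_L\int_L^d(p/4-P_1)\,dx.\tag{24}$$

Let $L_0$ and $L_1$ be maximizers. For $x<L_0$ we have $P_1\ge P_0>p$, so $L_1\ge L_0$. The slope of $\Gamma_0-\Gamma_1$ is therefore

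$$(d-L_0)-\tfrac14(d-L_1)\ge\tfrac34(d-L_0).\tag{25}$$

Thus $\Gamma_0-\Gamma_1$ vanishes for $p\le P_0(d)$ and then increases strictly and without bound. There is exactly one breakdown field, given by

$$\boxed{\ \Gamma_0(h_b^2)-\Gamma_1(h_b^2)=\Omega_0(d)-\Omega_1(d).\ }\tag{26}$$

The right side is positive, so $L_0<d$ at the transition. By (25), $-4\pi\chi$ drops there by at least $3(d-L_0)/4d$. The breakdown is of first order for every mean free path, thickness and temperature.

A simpler field $h_M$ is defined by $\Gamma_0(h_M^2)=\Omega_0(d)-\Omega_1(d)$, which ignores overscreening. We have $0\le\Gamma_1(p)\le\Gamma_0(p/4)$. Since $\Gamma_0$ is convex and vanishes at zero, also $\Gamma_0(p)-\Gamma_0(p/4)\ge\Gamma_0(3p/4)$. Equation (26) then gives, for all parameters,

$$H_M\le H_b\le\frac2{\sqrt3}H_M.\tag{27}$$

The magnetization curve has the following parts, with $h_1^2=\inf_{L<d}\frac4{d-L}\int_L^dP_1\,dx>0$.

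1. For $h<\min(h_1,h_b)$ the screening is complete.
2. For $h_1<h<h_b$, if this range exists, the region $x>L_1$ is overscreened and $-4\pi\chi=(3d+L_1)/4d$.
3. For $h>h_b$ we have $-4\pi\chi=L_0/d$, with $P_0(L_0)=h^2$. The front recedes continuously and reaches the interface at $h_2^2=P_0(0)=\frac12\sum_\omega\gamma^2$. If $h_b\ge h_2$, the breakdown is complete at once.

Now let $l\to\infty$ at fixed physical thickness. The pressures stay bounded while $d/l\to0$, so the energies $\Omega_r$ become independent of $L$. In physical units, Eq. (26) becomes

$$\frac{3H_b^2d}{32\pi}=2\pi TN(0)v_F\sum_{\omega>0}\int_0^1\mu\ln\big(1+\gamma^2e^{-4\omega d/v_F\mu}\big)\,d\mu.$$

This is the clean result of Refs. [8,9], with $H_b\to\Phi_0/6\lambda_Nd$ as $T\to0$. It saturates the upper bound in (27).

In the same limit $P_1$ may be computed from the clean amplitudes, and it decreases with $L$. Hence

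$$H_1^2\simeq2H_0^2\sum_{\omega>0}\bigg[\int_0^1\frac{2\gamma e^{-2\omega d/v_F\mu}}{1+\gamma^2e^{-4\omega d/v_F\mu}}\,d\mu\bigg]^2.\tag{28}$$

Since $H_1\propto l^{-1/2}$ while $H_b$ stays finite, the second range does exist for weak disorder. In it, an increasing field carries the layer from complete screening to Zaikin's value $3/4$.

### B. Thick layers

We now evaluate (26) to leading order as $d\to\infty$ at fixed $l/\xi_T$ and $\Delta/T$. Since $k$ increases with $\varepsilon$, only $\omega=\pi T$ contributes. From here on $\varepsilon=l/\xi_T$ and $\tan\theta=\Delta/\pi T$.

We match the half-space solution to a solution near the front, using (18) in the region between them. The cubic terms neglected there are of relative order $e^{-2kx}$, and all other linear modes decay at a rate of at least $1+\varepsilon>k$. The mode reflected from the front is of order $e^{-2kL}$ at the interface, so it does not change $C$ at leading order.

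Near the front, Eqs. (3) and (4) reduce to the linear transfer equation with albedo $1/(1+\varepsilon)$. Its classical half-space solution [18,19] states that, if $F\simeq Ce^{-kx}$ far to the left of $L$, then at $x=L$

$$a=Ce^{-kL}\frac{X(\nu)}{2k}\,v+Sb,\qquad v(\mu)=\frac1{X(\mu)(\nu-\mu)},\qquad(Sb)(\mu)=\int_0^1\frac{\mu'\,b(\mu')\,d\mu'}{2X(\mu)X(\mu')(\mu+\mu')}.\tag{29}$$

The reflection operator $S$ has norm less than one, since $S1=1-\sqrt\varepsilon/X(\mu)$. We abbreviate

$$y=2k(d-L),\qquad m=\frac{X(\nu)^2}{2\mathcal N},\qquad U=\frac{C^2\mathcal Ne^{-2kd}}{2k(1+\varepsilon)}.$$

For $r=0$ we have $b(L)=0$. The grazing limit of (3) is $F=2(1+\varepsilon)a|_{\mu\to0}$, so $F(L)=Ce^{-kL}X(\nu)/\sqrt{1+\varepsilon}$. Equation (23) gives $P_0=2kUme^y$ and $\Omega_0(L)=\Omega_\infty+Ume^y$, where $\Omega_\infty$ is the half-space energy.

For $r=1$ and $L=d$, the solution is the mode (18) plus its mirror image. Adding a thin slice at the surface in (11) gives

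$$\frac{d\,\Omega_1(d)}{dd}=\tfrac12(1-G)^2+w(1-G)-\tfrac12F^2\simeq2(1+\varepsilon)\langle a^2\rangle-\tfrac12F^2=2kU.$$

Since $\Omega_0(d)-\Omega_1(d)\to0$ as $d\to\infty$, this gives $\Omega_1(d)=\Omega_\infty-U$.

For general $L$, let $r$ run from 0 to 1. Then $b(L)=r\kappa a(L)$ with $\kappa=e^{-\nu y/\mu}$, and $\partial_r\Omega_r=-\langle\mu\kappa a(L)^2\rangle$. The operator $S\kappa$ is symmetric for the weight $\mu\kappa$. Solving (29) and integrating over $r$ therefore gives

$$\Omega_1(L)-\Omega_1(d)=U\big[1+me^y-R(y)\big],\qquad R(y)=m\nu e^y\sum_{j\ge0}\big\langle\mu\kappa v\,(S\kappa)^jv\big\rangle.\tag{30}$$

In particular $R(0)=1+m$. All terms of the series are positive and $\kappa\le e^{-\nu y}$, so $R(y)\le(1+m)e^{-(\nu-1)y}$.

With $h^2=2kU\sigma$, Eq. (26) becomes an explicit equation for $\sigma>m$:

$$\sigma\ln\frac\sigma m-\sigma-1=\max_{y\ge0}\Big[\frac{\sigma y}4-1-me^y+R(y)\Big].\tag{31}$$

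Replacing the right side by zero gives $H_M$. The root is then $\sigma_M=1/W$, where $W>0$ solves

$$We^{1+W}=\frac{2\mathcal N}{X(\nu)^2}.$$

Equivalently, $\sigma_M=\min_{y>0}(1+me^y)/y$. Inserting (22) and restoring units, we obtain

$$\boxed{\ H_M=\frac{2\sqrt3\,\Phi_0}{\pi\lambda_N\xi_T}\,\sin\frac\theta2\ \frac{X(\nu)^2}{X_1(\nu)}\sqrt{\frac{1+l/\xi_T}{\mathcal NW}}\ e^{-kd/l},\qquad k\coth k=1+\frac l{\xi_T}.\ }\tag{32}$$

By (27), $H_b$ exceeds this value by less than 16% for every $l$.

For $l\le\xi_T/2$ the two fields coincide. To show this we must check that $1+me^y-R(y)\ge\sigma_My/4$ for all $y\ge0$. The function $\nu\operatorname{artanh}(1/\nu)=1+\varepsilon$ decreases with $\nu$ and equals $1.53$ at $\nu=1.15$. So $\varepsilon\le1/2$ implies $\nu>1.15$, and $y_0=\ln(4/3)/(\nu-1)<2$.

For $y\ge y_0$ we have $R\le\frac34(1+m)$. The left side is then at least $(1+me^y)/4\ge\sigma_My/4$. For $y\le y_0$, concavity gives $1-e^{-(\nu-1)y}\ge y/4y_0$, so the left side is at least $(4m+\frac12)y/4$. This suffices, because the choice $y=2$ in the minimum shows that $\sigma_M\le\frac12(1+e^2m)<\frac12+4m$.

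Thus for $l\le\xi_T/2$ a thick layer screens completely up to $H_b=H_M$. For any $l$, the susceptibility above the breakdown follows from $P_0(L_0)=h^2$, as long as the front is far from the interface:

$$-4\pi\chi=1-\frac l{2kd}\Big[1+W+2\ln\frac H{H_M}\Big].\tag{33}$$

In the dirty limit $m\to1$ and $W\to0.278$. With $\xi_D=(l\xi_T/3)^{1/2}$, Eq. (32) becomes

$$H_b=1.9\,\frac{4\sqrt6\,\Phi_0}{\pi\lambda_N\xi_T}\tan\frac\theta4\ e^{-d/\xi_D}.$$

The exponent and the coefficient $W^{-1/2}=1.9$ agree with the Orsay result [4], as quoted in Ref. [8]. That result contains the penetration depth at the interface as an input, whereas here the amplitude is determined microscopically.

The scope of these results is limited in several ways. We have considered equilibrium states that depend only on $x$, with a rigid pair potential and ideal boundaries, and have not computed superheating or supercooling fields. The limit $K\to\infty$ is taken first, and we have not bounded the rate of convergence. Dephasing requires $Kh_b(d-L_0)^2\gg1$ in our units. At fixed $\lambda_N$ this fails at high temperature, where the hysteresis is known to disappear [7,8]. Section IV B uses, in addition, leading-order asymptotic matching. It requires $kd\gg1$ and $(1+\varepsilon-k)d\gg1$, and the second condition is restrictive when $l\gg\xi_T$. Equations (12), (22), (26) and (27) do not rely on this matching.

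To summarize, the equilibrium magnetization of a strongly screening NS double layer is fixed, at any impurity concentration, by two zero-field energies. They give a single first-order breakdown, which is preceded by a partly overscreened state when the disorder is weak. For thick layers, the exact half-space solution gives the breakdown field explicitly as a function of the mean free path.
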